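\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}

\begin{document}
\title{Tree universality with linear maximum degree in positional games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the unbiased Maker-Breaker and Waiter-Client games on $K_n$ in which the building player wants one graph containing all spanning trees of maximum degree at most $\Delta$. Adamski, Antoniuk, Bednarska-Bzd\k{e}ga, Clemens, Hamann and Mogge showed that this is possible for some $\Delta$ of order $n/\log n$. They conjectured that this order is optimal for Maker, and that Waiter can reach a linear bound. We disprove the first conjecture and prove the second: Maker succeeds for $\Delta=(5/17-o(1))n$ and Waiter for $\Delta=(11/25-o(1))n$. Neither player can exceed $(1/2+o(1))n$, so the order of magnitude is determined in both games. The optimal constants remain open.
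\end{abstract}

\section{Introduction}

In a positional game on $K_n$, two players divide the edges of the complete graph between them, and the outcome depends on whether one player's graph has a prescribed property; see \cite{Beck,HKSS}. Call a graph on $n$ vertices \emph{$\Delta$-universal} if it contains a copy of every tree $T$ with $n$ vertices and $\Delta(T)\le\Delta$. We ask how large $\Delta$ can be if such a graph is to be built against an opponent. We show that the answer is linear in $n$ for two standard types of games. This settles two conjectures from \cite{Univ}.

\subsection{Maker-Breaker games concerning spanning trees}
In the $(1:1)$ Maker-Breaker game, Maker and Breaker alternately claim one free edge. Ferber, Hefetz and Krivelevich \cite{FHK} proved that Maker can build any given spanning tree of maximum degree at most $n^{0.05}$, and asked how far this bound can be raised. Johannsen, Krivelevich and Samotij \cite{JKS} used expanders to show that she can build a $\Delta$-universal graph for $\Delta$ of order $n^{1/3}/\log n$. Han and Yang \cite{HY} raised the exponent to $1/2$. Adamski, Antoniuk, Bednarska-Bzd\k{e}ga, Clemens, Hamann and Mogge \cite{Univ} then reached $cn/\log n$ for a small constant $c>0$.

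The order $n/\log n$ is the limit for the random graph $G(n,1/2)$. That graph has no dominating set of size $o(\log n)$, so it misses trees in which all but $o(\log n)$ vertices are leaves \cite{KSStrees}. It was conjectured in \cite[Conjecture 6.1]{Univ} that Breaker can likewise prevent $(Cn/\log n)$-universality for some constant $C$. Our first theorem shows that he cannot.

\begin{theorem}\label{thm:MB}
For every $\eps>0$ and all large $n$, Maker can claim a $(\frac5{17}-\eps)n$-universal graph in the $(1:1)$ Maker-Breaker game on $K_n$.
\end{theorem}

Breaker can keep all of Maker's degrees below $n/2+o(n)$, so the bound is optimal up to a factor of $1.7+o(1)$.

Maker beats the random graph because a pairing strategy lets a bounded set of vertices dominate the whole board. The difficulty is that these vertices must also be joined as the tree prescribes and share the board in the right proportions, for all trees at once.

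\subsection{Waiter-Client games concerning spanning trees}
In the $(1:1)$ Waiter-Client game, Waiter repeatedly offers two free edges. Client keeps one and Waiter receives the other. Waiter wants Client's graph to have the prescribed property. For a single tree announced in advance, Clemens et al.\ \cite{Fast} showed that she can handle maximum degree $c\sqrt n$. This was improved to $(1/3-o(1))n$ in \cite{Fixed}, where it is also shown that Client can avoid some tree of maximum degree at most $0.499n$. For universality, the bound in \cite{Univ} is again $cn/\log n$, and \cite[Conjecture 6.2]{Univ} predicts a linear one. We prove this with the constant $0.44$.

\begin{theorem}\label{thm:WC}
For every $\eps>0$ and all large $n$, Waiter can force Client to claim a $(\frac{11}{25}-\eps)n$-universal graph in the $(1:1)$ Waiter-Client game on $K_n$.
\end{theorem}

As in \cite{Univ}, we deduce both theorems from one sufficient condition for universality, and its proof uses the distinction between many leaves and many bare paths from \cite{Kriv}. The condition and the strategies differ from those in \cite{Univ}.

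\medskip
\textbf{Organisation of the paper.}
Section~\ref{sec:prelim} contains the tools, and Section~\ref{sec:univ} the sufficient condition. Theorems~\ref{thm:MB} and~\ref{thm:WC} are proved in Sections~\ref{sec:maker} and~\ref{sec:waiter}. Section~\ref{sec:end} discusses what remains open.

\subsection{Notation}
We write $N(v)$ for the neighbourhood of $v$, $E(X,Y)$ for the set of edges of $K_n$ between disjoint sets $X$ and $Y$, and $e_G(X,Y)$ for the number of these edges in $G$. A set $S$ \emph{dominates} $X$ if every vertex of $X$ has a neighbour in $S$. A path in a tree is \emph{bare} if its inner vertices have degree two. Logarithms are natural unless a base is shown. Constants hidden in $O(\cdot)$ may depend on all parameters except $n$. We allow Maker to pass, which is harmless because extra edges never hurt her.

\section{Preliminaries}\label{sec:prelim}

\subsection{Probabilistic tools and density}
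We use Chernoff's bound for hypergeometric variables: if $X$ has mean $\mu$ and $0<\eta\le1$, then $\mathbb P(|X-\mu|\ge\eta\mu)\le2e^{-\eta^2\mu/3}$ (see \cite{JLR}).

Let $W\subset V(K_n)$. A \emph{test pair} is a pair $(X,U)$ of disjoint subsets of $W$ with $|U|\ge\log^2n$ and $|X|=\lceil100\log(en/|U|)\rceil$. For large $n$ we have $|X|\le|U|$, so there are at most $(en/k)^{2k}$ test pairs with $|U|=k$. A graph $G\subset K_n$ is \emph{dense on $W$} if $e_G(X,U)\ge|X||U|/10$ for all test pairs. In this case, for every $U\subset W$ with $|U|\ge\log^2n$,
\begin{equation}\label{eq:dense}
\big|\{v\in W\sm U:\ |N(v)\cap U|<|U|/10\}\big|\le100\log(en/|U|).
\end{equation}

\subsection{Maker-Breaker game tools}
The next lemma combines pairing with the potential method of Erd\H os and Selfridge \cite{ES}, in the product form used for discrepancy games (see \cite{Beck}). Put
\[
f(0,k)=1,\qquad f(k,k)=0,\qquad f(i,k)=2^{-i}+2^{1-k}\quad(0<i<k).
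\]

\begin{lemma}[Guard lemma]\label{lem:guard}
Let $V(K_n)=A\cup W$ be a partition with $|A|=O(1)$, and let $W$ be partitioned into $O(1)$ cells. For each cell $Z$, let $\mathcal G_Z$ be a family of disjoint subsets of $A$, each of size at least two. For $S\subset V(K_n)$ put
\[
f_Z(S)=2^{-|S\sm\bigcup\mathcal G_Z|}\prod_{\Gamma\in\mathcal G_Z}f(|S\cap\Gamma|,|\Gamma|).
\]
If $n$ is large, then Maker, moving second on the edges not contained in $A$, can ensure that in her graph:
\begin{enumerate}
\item[(i)] every $\Gamma\in\mathcal G_Z$ dominates $Z$;
\item[(ii)] if $S\subset A$ or $|S|\le2$, then at most $f_Z(S)|Z|+n^{0.6}$ vertices of $Z$ have no neighbour in $S$;
\item[(iii)] the graph is dense on $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call the sets $E(y,\Gamma)$ with $y\in Z$ and $\Gamma\in\mathcal G_Z$ \emph{guards}. They are pairwise disjoint. A guard becomes \emph{locked} once it has exactly two free edges and no edge of Maker. These two edges then leave the main game, and if Breaker claims one of them, Maker claims the other. This gives (i).

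For an edge set $E$, let $\omega(E)=0$ if Maker owns an edge of $E$. Otherwise let $\omega(E)=2^{-k}$, where $k$ is the number of free edges in $E$. For $S$ as in (ii) and $y\in Z\sm S$ define
\[
\varphi_{S,y}=\omega\Big(E\big(y,S\sm\textstyle\bigcup\mathcal G_Z\big)\Big)\displaystyle\prod_{\Gamma\in\mathcal G_Z}\psi_\Gamma .
\]
Here $\psi_\Gamma=1$ if $S\cap\Gamma=\varnothing$, and $\psi_\Gamma=0$ if $\Gamma\subset S$. In the remaining case
\[
\psi_\Gamma=\omega(E(y,S\cap\Gamma))+2\omega(E(y,\Gamma))
\]
until the guard is locked. At that moment we replace $\psi_\Gamma$ by the constant $0$ if both locked edges end in $S$, and by the constant $1$ otherwise. In the latter situation both summands were at least $1/2$, so locking never increases $\psi_\Gamma$. Initially $\varphi_{S,y}=f_Z(S)$. If at the end $y$ has no neighbour in $S$ in Maker's graph, then $\varphi_{S,y}\ge1$.

A \emph{test} consists of a family $\Phi$ of functions of the position and two numbers $\lambda,\pi>0$. We use two kinds.
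\begin{itemize}
\item For each cell $Z$ and each $S$ as in (ii), take $\Phi=(\varphi_{S,y})_{y\in Z\sm S}$, $\lambda=n^{-1/2}$ and $\pi=n^{-3}$.
\item For each test pair $(X,U)$ with $|U|=k$, take $\Phi=(\omega(\{e\}))_{e\in E(X,U)}$, $\lambda=1$ and $\pi=n^{-2}(en/k)^{-2k}$.
\end{itemize}
Writing $\varphi^0$ for the initial value of $\varphi$, let
\[
\Psi=\sum_{\text{tests}}\pi\prod_{\varphi\in\Phi}\frac{1+\lambda\varphi}{1+\lambda\varphi^0}.
\]
Initially $\Psi\le1$. The functions in one test depend on disjoint edge sets. Hence $\Psi$ is always a non-negative combination of terms $\omega(E)$ in which $E$ contains no locked edge.

The \emph{value} of a free edge $e$ is the total contribution of the terms with $e\in E$. In the main game Maker claims an edge of largest value. This lowers $\Psi$ by that value, increases no value, and locks no guard. Breaker's next move in the main game raises $\Psi$ by the value of his edge, and a subsequent locking does not raise it. His first move at most doubles $\Psi$. Therefore $\Psi\le2$ at the end.

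Thus, if $b$ functions of a test end with value at least $1$, then
\[
b\log(1+\lambda)\le\lambda\sum_{\varphi\in\Phi}\varphi^0+\log(2/\pi).
\]
For the first kind this gives $b\le f_Z(S)|Z|+O(\sqrt n\log n)$, which proves (ii). For the second kind, $\log(2/\pi)\le3k\log(en/k)\le0.03|X||U|$. So Breaker owns $b\le0.53|X||U|/\log2<0.9|X||U|$ edges of $E(X,U)$, which proves (iii).
\end{proof}

\subsection{Waiter-Client game tools}
By \cite[Corollary 1.4]{Bed}, if $\sum_{F\in\mathcal F}2^{-|F|}<1/2$, then Waiter can force Client to claim an element of every $F\in\mathcal F$. We use this in the following form.

\begin{lemma}\label{lem:share}
If $\sum_{E\in\mathcal E}e^{-|E|/4}<1/2$, then Waiter can force Client to claim at least $0.11|E|$ elements of every $E\in\mathcal E$.
\end{lemma}

\begin{proof}
Let $\mathcal F$ consist of the subsets of size $\lceil0.89|E|\rceil$ of the sets $E\in\mathcal E$. Each $E$ contributes at most $(e/0.11)^{0.11|E|}2^{-0.89|E|}\le e^{-|E|/4}$ to the sum.
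\end{proof}

The next lemma is a standard halving argument.

\begin{lemma}\label{lem:clique}
For fixed $q$ and large $n$, Waiter can force in $O(1)$ rounds a copy of $K_q$ such that all edges leaving it are free.
\end{lemma}

\begin{proof}
She starts with $2^{\binom q2}$ disjoint labelled $q$-sets and treats the pairs of labels one by one. For each pair of labels she matches up the surviving sets, offers the two corresponding edges in each couple, and keeps the set that contains Client's edge.
\end{proof}

\subsection{Structural properties of trees}

\begin{lemma}[{\cite[Lemma 2.1]{Kriv}}]\label{lem:paths}
A tree with $N$ vertices and at most $k$ leaves contains at least $N/(\ell+1)-(2k-2)$ vertex-disjoint bare paths of length $\ell$.
\end{lemma}

\subsection{Tree embedding lemmas}

\begin{lemma}\label{lem:forest}
Let $n$ be large and let $G\subset K_n$ be dense on $W$. Let $H$ be a forest with a vertex partition $C_1\cup\dots\cup C_k$, where $k\le n^{1/5}$, such that every vertex has at most $\Delta_i$ neighbours in $C_i$. Let $V_1,\dots,V_k\subset W$ be disjoint sets with $|V_i|\ge|C_i|+10\Delta_i+\sqrt n$. Then $H$ has an embedding into $G$ that maps each $C_i$ into $V_i$.
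\end{lemma}

\begin{proof}
Put $m=k\lceil100\log(en)\rceil$. We embed the components one at a time. Each is rooted and traversed depth first, and among siblings one with the largest subtree comes last. Let $U_j$ be the set of vertices of $V_j$ that are currently neither used nor reserved. Before starting a component whose root lies in $C_i$, reserve $m+1$ vertices of $U_i$ for the root.

When $y\in C_i$ is due, at least $m+1$ unused vertices of $V_i$ are reserved for $y$ and its siblings. By \eqref{eq:dense}, one of them has at least $|U_j|/10$ neighbours in every $U_j$. Map $y$ to it. For each $j$ such that $y$ has $c_j\ge1$ children in $C_j$, reserve $c_j+m$ of these neighbours for the children. If $y$ is the last of its siblings, release what remains reserved for them.

The subtree of a child that is not last has at most half the size of its parent's subtree. So at most $\log_2n+2$ groups of siblings hold reservations at any time. Hence we always have
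\[
|U_j|\ge|V_j|-|C_j|-m(\log_2n+2)\ge10\Delta_j+\sqrt n/2\ge10(\Delta_j+m),
\]
and every step can be carried out.
\end{proof}

Disjoint sets $X,Y$ form an \emph{$(\eta,d)$-super-regular} pair if two conditions hold. First, $e_G(X',Y')>d|X'||Y'|$ for all $X'\subset X$ and $Y'\subset Y$ with $|X'|>\eta|X|$ and $|Y'|>\eta|Y|$. Second, every vertex of either set is adjacent to more than a $d$-fraction of the other. We need one case of the Blow-up Lemma.

\begin{lemma}[\cite{KSSblow}]\label{lem:blow}
For every $d>0$ there is $\eta>0$ such that any three disjoint sets of equal size that are pairwise $(\eta,d)$-super-regular can be partitioned into triangles with one vertex in each set.
\end{lemma}

\section{A tree universal graph}\label{sec:univ}

Let $P(r,c)$ be the set of vectors $p$ with $c\ge p_1\ge\dots\ge p_r\ge0$ and $\sum_ip_i=1$. Given vertices $t_1,\dots,t_r$ and a vertex set $S$, we write $p(S)=\sum_{t_i\in S}p_i$.

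\begin{theorem}\label{thm:univ}
Let $r\in\{3,4\}$, let $\frac1r\le c\le\frac8{9(r-1)}$, and let $\beta,\delta\in(0,1)$. There is a constant $K$ such that the following holds for every fixed $K'$ and all large $n$. Let $G$ be a graph on an $n$-vertex set $V=A\cup W$, where $A\cap W=\varnothing$ and $|A|\le K'$, with these properties.
\begin{enumerate}
\item[(1)] \emph{Degrees:} $G$ has minimum degree at least $\beta n$.
\item[(2)] \emph{Density:} $G$ is dense on $W$.
\item[(3)] \emph{Small forests:} For every forest $F$ with at most $K$ vertices, every ordered set $D=\{t_1,\dots,t_r\}\subset V(F)$ and every $p\in P(r,c)$, there is an embedding $g$ of $F$ into $G[A]$ satisfying (a)--(c). Here $\mu(S)$ denotes the number of vertices of $W$ with no neighbour in $g(S)$.
\begin{enumerate}
\item[(a)] $g(D)$ dominates $V\sm g(V(F))$.
\item[(b)] If $D\not\subset S\subset V(F)$ and $j=|S\sm D|$, then
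\[
\mu(S)\le n^{2/3}+\begin{cases}2^{-j}n&\text{if }S\cap D=\varnothing,\\ 2^{-j}(1-\delta)(1-p(S))n&\text{otherwise.}\end{cases}
\]
\item[(c)] For every $v\in V(F)$, all but at most one vertex of $V\sm g(V(F))$ have at least $n/\log n$ common neighbours with $g(v)$.
\end{enumerate}
\end{enumerate}
Then $G$ is $cn$-universal.
\end{theorem}

In the proof, $F$ contains the vertices of large degree in the tree, and $D$ consists of the $r$ vertices with the most adjacent leaves. We first embed all of the tree except some leaves or some bare paths, while avoiding a random set $R$. The remaining leaves are placed by Hall's theorem. The remaining paths are placed by the Blow-up Lemma, which was used for the same purpose by Krivelevich, Kwan and Sudakov \cite{KKS}.

\begin{proof}[Proof of Theorem~\ref{thm:univ}]
We may assume $\delta\le1/10$. Note that $c\le4/9$ and that $p_r\ge1/9$ for all $p\in P(r,c)$. Choose $\rho>0$ sufficiently small in terms of $\beta$ and $\delta$, and put $\sigma=\rho^5$. Choose $K_0$ with $\sum_{k\le K_0}\sigma/k>2$, and put $K=2K_0+7$. Let $m=\lceil2\log^2n\rceil$, and let $w=(\rho+\rho^4)n+O(1)$ be a multiple of $36$.

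We use the following consequence of (b). Let $S\ne\varnothing$, $D\not\subset S$ and $j=|S\sm D|$. Suppose that $q\in[0,1]$ satisfies $(j+1)q\ge1-p(S)-o(1)$, and also $q\ge5/9-o(1)$ if $|S|=1$. Then
\begin{equation}\label{eq:slack}
\mu(S)\le(1-\delta)qn+o(n).
\end{equation}
If $S\cap D\neq\varnothing$, this follows from $2^{-j}\le1/(j+1)$. If $S\cap D=\varnothing$, it follows from $2^{-j}\le\frac3{4(j+1)}$ for $j\ge2$, and from $\frac12\le\frac9{10}\cdot\frac59$ for $j=1$.

\smallskip
\textbf{Preparing the tree.}
Let $T$ be a tree with $n$ vertices and $\Delta(T)\le cn$. Write $d(v)$ for the degree of $v$ in $T$, and $\ell(v)$ for the number of leaves adjacent to $v$. Let $D=\{t_1,\dots,t_r\}$ consist of $r$ vertices with the largest values of $\ell$, ordered by non-increasing degree. Since $\sum_i(d(t_i)-1)\le n$, there is $\theta\in[0,1/r]$ for which $p_i=\max\{(d(t_i)-1)/n,\theta\}$ defines a vector $p\in P(r,c)$. Let $\lambda=\min_{t\in D}\ell(t)$, and obtain $D'$ from $D$ by removing one vertex with $\ell=\lambda$.

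Call $T$ \emph{leafy} if at least $n/300$ leaves have their neighbour outside $D'$. In this case $\lambda\ge1$. If $T$ is not leafy, delete the leaves adjacent to $D'$. The remaining tree has at least $n/9$ vertices and at most $n/200$ leaves. By Lemma~\ref{lem:paths}, $T$ then has at least $n/200$ vertex-disjoint bare paths of length $5$.

Suppose that $T$ is leafy and $\lambda<m$. Then at least $n/(300m)$ vertices are adjacent to leaves, and at least $n^{0.95}$ of these have degree at most $n^{0.1}$. Put $q_0=\lceil\log^4n\rceil$. Either $2q_0$ of the latter vertices have a common neighbour $h$, or we can greedily pick $2q_0$ of them at pairwise distance at least three. Let $Q_0$ be the resulting set. In all other situations let $Q_0=\varnothing$.

The degrees of $T$ sum to less than $2n$. So for some $k\le K_0$, fewer than $k$ vertices have degree above $\sigma n/k$. Start with the set formed by these vertices, $D$, and $h$ if it is defined. As long as some outside vertex has two neighbours in the set, add it. Each addition reduces the number of components, so we end with an induced forest $F$ on at most $2k+7\le K$ vertices. We identify $F$ with its vertex set. Every vertex outside $F$ has degree at most $\sigma n/k$ and at most one neighbour in $F$. Let $g$ be the embedding given by (3).

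If $Q_0=\varnothing$, put $Q=\varnothing$. Otherwise choose $Q\subset Q_0\sm F$ of size $q_0$ such that either all its vertices are adjacent to $h$, or none has a neighbour in $F$. In the second case let $h\in F$ be arbitrary. The set $Q$ is independent, and no vertex outside $F$ has two neighbours in $Q$.

Let $U$ be $N(g(h))\cap W$ without the at most $K$ vertices that are exceptional in (c) for some vertex of $F$. Extend $g$ by a random injection $Q\to U$. By (c) and Chernoff's bound we can choose it so that, if $Q\ne\varnothing$,
\begin{equation}\label{eq:Q}
\text{all but at most one vertex of $V\sm g(F)$ have at least $m$ neighbours in $g(Q)$.}
\end{equation}

Call the vertices outside $F$ with a neighbour in $Q$ \emph{special}. There are at most $n^{0.15}$ of them. By (1) and the choice of $U$, we can pick for the special vertices $y$ pairwise disjoint sets $V_y\subset W\sm g(Q)$ of size $\lceil2\sqrt n\rceil$, such that $V_y$ is completely joined to the images of the neighbours of $y$ in $F\cup Q$. Let $W'$ be $W$ without $g(Q)$ and these sets, so that $|W'|=n-o(n)$.

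A random choice gives $R\subset W'$ of size $\lfloor\rho n\rfloor$ with two properties. Every vertex of $G$ has at least $\beta\rho n/2$ neighbours in $R$. For every $S\subset F$, at most $\rho\mu(S)+o(n)$ vertices of $R$ have no neighbour in $g(S)$.

\begin{claim}\label{clm:almost}
For every set $B\subset V(T)\sm(F\cup Q)$ of size $w$, the map $g$ extends to an embedding of $T-B$ that avoids $R$ and maps all vertices outside $F$ into $W$.
\end{claim}

\begin{proof}
We apply Lemma~\ref{lem:forest} to $H=T-(F\cup Q\cup B)$. Each special vertex $y$ of $H$ forms its own class, with target set $V_y$. For $v\in F$, let $C_v$ consist of the other vertices of $H$ adjacent to $v$, and let $C_0$ be the rest.

For these at most $10k$ classes we need disjoint target sets in $W'\sm R$, with the target of $C_v$ inside $N(g(v))$. Each must exceed its class in size by $\lceil10\sigma n/k+\sqrt n\rceil$. The total excess is at most $110\sigma n\le\rho^4n/4$. We check Hall's condition. For families containing $C_0$ it holds because $n-w+\rho^4n/4\le|W'\sm R|$.

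Now consider the classes indexed by a non-empty set $S\subset F$. Let $qn$ be the number of vertices of $T$ with no neighbour in $S$, and let $b\le\min\{w,qn\}$ of them lie in $B$. The demand is at most $n-qn-(w-b)+\rho^4n/4$. The supply is at least $n-\rho n-\mu(S)-o(n)$. So it suffices to show
\begin{equation}\label{eq:hall}
\mu(S)+b\le qn+\rho^4n/2.
\end{equation}
This is clear if $\mu(S)\le\rho^4n/2$. Otherwise (a) gives a vertex $t\in D\sm S$, and (b) gives $j:=|S\sm D|\le5\log_2(1/\rho)$.

Let $v\in S\sm D$. The $\ell(t)\ge\ell(v)$ leaves adjacent to $t$ have no neighbour in $S$. Moreover, each component of $T-v$ that avoids $F$ and has at least two vertices contains a further vertex with no neighbour in $S$. Hence $qn\ge d(v)-K$. Therefore
\[
n-qn\le\sum_{v\in S}d(v)\le p(S)n+jqn+O(1).
\]
If $|S|=1$, then also $q\ge1-c\ge5/9$. So \eqref{eq:slack} applies. Finally, $q\ge\frac1{9(j+1)}-o(1)$, so $\delta qn\ge2w$ as $\rho$ is small. This proves \eqref{eq:hall}.
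\end{proof}

After an application of Claim~\ref{clm:almost}, we write $W^*$ for the set of unused vertices of $G$. It has size $w$ and contains $R$.

\smallskip
\textbf{Case 1:} $T$ is not leafy. Choose $w/4$ vertex-disjoint bare paths of length $5$ that avoid $F$, and apply the claim to the set $B$ of their inner vertices. Let $a_i,b_i$ be the images of the ends of the $i$th path. Partition $W^*$ into sets $R_1,R_2$ of size $w/4+\lceil\sqrt n\rceil$ and sets $X_1,X_2$ of size $w/4-\lceil\sqrt n\rceil$. By a random choice we may assume that every vertex of $G$ has at least $\beta\rho n/10$ neighbours in each part.

The vertices $a_i$ can be matched to distinct neighbours $a_i'\in R_1$. Indeed, Hall's condition follows from the degree bound for sets of size at most $\beta\rho n/10$. By \eqref{eq:dense}, larger sets dominate all but $O(1)$ vertices of $R_1$. Likewise, match the $b_i$ to neighbours $b_i'\in R_2$. Move the unmatched vertices of $R_1$ to $X_1$, and those of $R_2$ to $X_2$.

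Form a set $X_0$ with one auxiliary vertex for each $i$, joined to $N(a_i')\cap X_1$ and to $N(b_i')\cap X_2$. The sets $X_0,X_1,X_2$ have size $w/4$. By the degree bound and \eqref{eq:dense}, they are pairwise $(\eta,\beta/11)$-super-regular for any fixed $\eta>0$. The triangles given by Lemma~\ref{lem:blow} yield disjoint paths of length $3$ from $a_i'$ to $b_i'$. These complete the embedding.

\smallskip
\textbf{Case 2:} $T$ is leafy. We first choose the number $b(v)$ of leaves to be removed at each vertex $v$. Take integers $w_i\ge w/9$ with $|w_i-p_iw|<1$ and $\sum_iw_i=w$. Put $\lambda'=\min\{\lambda,w/9\}$ and $b(t_i)=\min\{\ell(t_i),w_i\}\ge\lambda'$. If these numbers sum to less than $w$, then $\lambda<w$, and so
\[
\sum_{v\notin D}\min\{\ell(v),\lambda'\}\ge\frac19\sum_{v\notin D}\ell(v)\ge\frac19\Big(\frac n{300}-w\Big)\ge w.
\]
Hence we can choose $b(v)\le\min\{\ell(v),\lambda'\}$ for $v\notin D$ so that all the $b(v)$ sum to $w$. If $Q\neq\varnothing$, then the vertices outside $D$ receive at least $w/9-m$ in total, so we can also require $b(v)\ge1$ on $Q$. No leaf lies in $F\cup Q$, so we can apply the claim to the removed leaves.

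It remains to assign the vertices of $W^*$ so that each $g(v)$ receives $b(v)$ of its neighbours. Write $b(X)=\sum_{v\in X}b(v)$. If there is no such assignment, Hall's theorem gives a non-empty set $Y\subset W^*$ such that
\begin{equation}\label{eq:bad}
b(X)>w-|Y|,\quad\text{where }X=\{v:\ b(v)>0,\ N(g(v))\cap Y=\varnothing\}.
\end{equation}
By (a), some $t\in D$ is not in $X$. Hence $|Y|>b(t)\ge\lambda'\ge b(v)$ for all $v\notin D$.

If $|Y|<m$, then $\lambda<m$, so $Q\ne\varnothing$. As $|Y|\ge2$, \eqref{eq:Q} then gives $w-b(X)\ge m$, contradicting \eqref{eq:bad}. So $|Y|\ge m$, and \eqref{eq:dense} applied to $Y\cap W$ gives
\[
|X\sm F|\le100\log(2en/|Y|).
\]
Put $S=X\cap F$ and $j=|S\sm D|$.

Suppose that $|Y|\le\rho^3n$. By (b) we also have $|Y|\le2^{-j}n+o(n)$. Taking the geometric mean of the two bounds gives $j|Y|\le2\rho^{3/2}n$. Moreover, $|X\sm F||Y|\le\rho^2n$. Therefore
\[
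b(X)\le\tfrac89w+3+|X\sm D||Y|\le\tfrac89w+3\rho^{3/2}n<w-|Y|,
\]
a contradiction.

So $|Y|>\rho^3n$, and $b(X\sm F)\le100\log(2e/\rho^3)\sigma n\le\rho^4n$. If $S=\varnothing$, then $|W^*\sm Y|<\rho^4n$ by \eqref{eq:bad}. This is impossible, since $X\ne\varnothing$ and each vertex of $g(X)$ has at least $\beta\rho n/2$ neighbours in $R\sm Y$.

Thus $S\neq\varnothing$. Put $q=1-b(S)/w$, so that $qw<|Y|+\rho^4n$. Every $v\in S\sm D$ has $b(v)\le b(t)\le qw$. Hence $w-qw\le p(S)w+3+jqw$. If $|S|=1$, then also $q\ge5/9-o(1)$. By \eqref{eq:slack} and the choice of $R$,
\[
|Y|\le|W^*\sm R|+\rho\mu(S)+o(n)\le\rho^4n+(1-\delta)qw+o(n)\le(1-\delta)|Y|+3\rho^4n.
\]
This contradicts $|Y|>\rho^3n$ and completes the proof.
\end{proof}

\section{Maker's strategy}\label{sec:maker}

Maker will need several dominating sets that also dominate each other. For this we use a small game. An \emph{array} is a board with three rows and four columns. It is \emph{safe} if Maker, moving second, can get a cell in every row and every column.

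\begin{lemma}\label{lem:array}
An array is safe if Breaker owns at most one cell. It is also safe if he owns exactly two cells, they lie in one row, and Maker owns the rest of that row.
\end{lemma}

\begin{proof}
In the second situation, Maker pairs the free cells in each of Breaker's two columns, and the remaining two cells in each of the other two rows.

In the first situation we may assume that Breaker owns two cells and Maker is to move. Up to symmetry there are three cases.
\begin{itemize}
\item He owns $(1,1)$ and $(2,1)$. She takes $(3,1)$, and then a cell in row $1$.
\item He owns $(1,1)$ and $(2,2)$. She takes $(1,2)$, and then a cell in column $1$.
\item He owns $(1,1)$ and $(1,2)$. She takes $(1,3)$, and then a cell in column $1$ or $2$. If his reply was in one of these columns, she uses that one.
\end{itemize}
In each case one row and two columns are left to be hit. Breaker owns at most two of their eight cells, and at most one in each of the two columns. So we can choose disjoint pairs of free cells, one in each of these three lines: a line uses a crossing cell only to replace one of its other cells that Breaker owns. Maker finishes by pairing.
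\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:MB}]
We may assume $\eps\le0.04$. Let $K$ be given by Theorem~\ref{thm:univ} for $r=4$, $c=5/17-\eps$, $\beta=1/4$ and $\delta=\eps$. Every forest extends to a tree on the same vertex set, so it suffices to verify (3) for trees. Let $(F_1,D_1),\dots,(F_J,D_J)$ contain every tree with at most $K$ vertices and four ordered marked vertices exactly twice. We identify these trees with the copies that Maker builds.

\smallskip
\textbf{Strategy description.}

\textbf{Stage I:} In $O(1)$ rounds Maker builds vertex-disjoint copies of $F_1,\dots,F_J$. Let $A$ be the set of vertices incident with a claimed edge at the end of this stage. She arranges that, moving second inside $A$, she can make each $D_j$ dominate $A\sm D_j$.

\textbf{Preparatory step:} Write $D_j=\{t_1,t_2,t_3,t_4\}$ and consider two lists of subsets of $D_j$.
\begin{itemize}
\item List 1 has $17$ entries: each pair in $\{t_1,t_2,t_3\}$ once, the set $\{t_1,t_2,t_3\}$ six times, and $D_j$ eight times.
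\item List 2 has $10$ entries: each pair in $D_j$ once, and $D_j$ four times.
\end{itemize}
Of the two copies of each marked tree, one receives List 1 and the other List 2. Partition $W=V(K_n)\sm A$ into cells whose sizes differ by at most one, with one cell $Z$ for each choice of one entry from each of the $J$ lists. Let $\mathcal G_Z$ consist of the chosen entries.

\textbf{Stage II:} If Breaker plays inside $A$, Maker answers as arranged in Stage I. Otherwise she answers according to Lemma~\ref{lem:guard}.

\smallskip
\textbf{Strategy discussion.}

\textbf{Stage I:} Maker builds the trees in order. In $F_j$, choose a marked vertex $x_4$ that is a leaf of the smallest subtree containing $D_j$. Let $D_j'=\{x_1,x_2,x_3\}$ be the other three marked vertices. The smallest subtree containing $D_j'$ avoids $x_4$. It consists of three paths, the \emph{legs}, from a common centre to $x_1,x_2,x_3$. At most one leg has length zero.

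At a moment specified below, Maker \emph{activates} $D_j'$. From then on, each set $E(y,D_j')$ with $y\notin D_j'$ is a \emph{line}. When $x_4$ is placed, we discard its line, and we add $yx_4$ to the line of every $y\notin D_1\cup\dots\cup D_j$. Maker's aim is an edge in every line.

For $i<j$, the edges between $D_j'$ and $D_i$ form an array whose rows and columns are lines. All other lines are \emph{simple}. The arrays and the simple lines are pairwise edge-disjoint. A simple line is \emph{safe} if it contains an edge of Maker or two free edges.

Maker keeps all arrays and simple lines safe. A move of Breaker is a \emph{threat} if it lies in an array or makes a simple line unsafe. Maker answers a threat in the same array or line. All other moves of Breaker are \emph{quiet}, and after each of them she makes a \emph{building move}. Call a vertex \emph{fresh} if all its edges are free. There are three cases for the start of $F_j$.

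\emph{Legs of lengths $0,1,1$.} Maker joins two fresh vertices. With her next building move she joins one of them to a third fresh vertex, and activates $D_j'$.

\emph{Legs of lengths $1,1,1$.} Maker joins two fresh vertices. Breaker's next quiet move misses one of them, which she takes as $x_1$. The other becomes the centre. With two more building moves she attaches fresh vertices $x_2,x_3$ to it, and then activates $D_j'$.

In both cases, the simple lines that exist before activation have four edges. So a threat at a new vertex requires two earlier edges of Breaker at that vertex. Hence Breaker has at most one edge touching $D_j'$ at activation. All new simple lines are then safe, and so are the new arrays by Lemma~\ref{lem:array}.

\emph{Some leg has length at least two.} Say that this leg ends with the path $x''x'x_3$, and that the leg of $x_2$ has positive length. Maker places $x''$ on a fresh vertex and joins it to a set $P$ of $K+2$ fresh vertices. Starting from $x''$, she builds the three legs except for $x'$ and $x_3$. She always attaches a fresh vertex, and she attaches $x_2$ last. At that moment she picks a fresh vertex as $x_3$ and activates $D_j'$.

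Between the placement of $x_1$ and activation, she splits each set $E(x_1,D_i)$ with $i<j$ into two pairs. She treats moves in these pairs as threats and answers them by pairing. At activation Breaker has no edge at $x_2$ or $x_3$. So the new simple lines are safe, and the new arrays are safe by Lemma~\ref{lem:array}.

With her next building move she joins $x_3$ to a vertex of $P$, which becomes $x'$. To see that this is possible, first suppose $x''=x_1$. Then each line $E(y,D_j')$ with $y\in P$ contains an edge of Maker, so Breaker can block at most one edge of $E(x_3,P)$. Now suppose $x''\ne x_1$. Then $x_1$ was placed after $P$, and every edge of Breaker in $E(x_1,P)$ at activation came from one of at most $K$ quiet moves. So he can block at most $K$ edges of $E(x_3,P)$ by threats, and one more by a quiet move. One edge remains.

In all three cases, Maker completes $F_j$ by attaching fresh vertices one at a time. Enlarging lines when $x_4$ is placed keeps them safe.

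There are $O(1)$ building moves, and hence $O(1)$ quiet moves. There are $O(1)$ threats in arrays and in the sets $E(x_1,D_i)$. Every other threat lies in a simple line that already contains a quiet move, and each such line is threatened at most once. So Stage I lasts $O(1)$ rounds, and fresh vertices always exist. The lines of vertices $y\in A$ lie inside $A$, and Maker hits all of them by continuing to answer threats.

\smallskip
\textbf{Stage II:} We check the hypotheses of Theorem~\ref{thm:univ}. Property (2) is Lemma~\ref{lem:guard}(iii). Property (3a) follows from Stage I and Lemma~\ref{lem:guard}(i).

For a non-empty proper subset $I$ of $D_j$, let $\bar f(I)$ be the average of $f_Z(I)$ over all cells. We have $f(1,2)=1$, $f(1,3)=\frac34$, $f(2,3)=\frac12$, $f(1,4)=\frac58$, $f(2,4)=\frac38$ and $f(3,4)=\frac14$. This gives the following values of $\bar f(I)$, where $i,k\le3$ are distinct.
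\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccccc}
I&\{t_i\}&\{t_4\}&\{t_i,t_k\}&\{t_i,t_4\}&\{t_1,t_2,t_3\}&\{t_i,t_k,t_4\}\\\hline
\text{List 1}&\frac{12}{17}&\frac{19}{34}&\frac7{17}&\frac{13}{34}&\frac2{17}&\frac4{17}\\
\text{List 2}&\frac7{10}&\frac7{10}&\frac38&\frac38&\frac7{40}&\frac7{40}
\end{array}
\]
By Lemma~\ref{lem:guard}(ii), every vertex has degree at least $(5/17-o(1))n$, which gives (1).

Let $p\in P(4,c)$. Then $1-p(I)\ge\frac{12}{17}+\eps$ if $|I|=1$, and $1-p(I)\ge\frac7{17}+\eps$ if $|I|=2$. Also $p_4\ge\frac2{17}+\eps$. If $p_3\ge\frac4{17}+\eps$, we use the copy with List 1. Otherwise $p_4>\frac3{17}+\eps>\frac7{40}+\eps$, and we use the copy with List 2. In both cases
\[
\bar f(I)\le1-p(I)-\eps\le(1-\eps)(1-p(I))
\]
for all non-empty proper $I$. Each unmarked vertex of $F_j$ contributes a factor $1/2$ to $f_Z$. So Lemma~\ref{lem:guard}(ii) gives (3b).

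For (3c), let $v\in V(F_j)$. Choose a cell $Z$ whose $j$th entry avoids $v$ and whose $i$th entry is $D_i$ for all $i\ne j$. Then $f_Z(\{v\})=1/2$, and $f_Z(\{y,y'\})\le25/64$ for any two vertices $y,y'$ outside $F_j$. So at least $(7/64-o(1))|Z|$ neighbours of $v$ are adjacent to $y$ or $y'$. As $|Z|$ is linear in $n$, one of $y,y'$ has at least $n/\log n$ common neighbours with $v$. This proves (3c), and Theorem~\ref{thm:univ} applies.
\end{proof}

\section{Waiter's strategy}\label{sec:waiter}

Waiter uses two operations. A pair of vertices $x,v$ \emph{splits} a set $X$ when she offers $xy$ and $vy$ for each $y\in X$. The vertex that gets more neighbours is the \emph{winner}, and the other is the \emph{loser}; ties are broken arbitrarily. A vertex $v$ \emph{halves} $X$ when she offers the edges of $E(v,X)$ in pairs. Two vertices halve $X$ \emph{independently} if the first halves $X$ and the second halves both resulting parts. Then a quarter of $X$ is adjacent to neither. All neighbourhoods in this section refer to Client's graph.

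In the next lemma and its proof, sizes are fractions of a large set $W_1$. We ignore rounding errors of $O(1)$ vertices, which are absorbed by the slack and do not affect domination. For a vertex $v$ in a triple, let $d(v)=|N(v)\cap W_1|$, and let $s(v)$ be the size of the part of $W_1$ whose only neighbour in the triple is $v$. A triple \emph{fits $p$ with slack $\eta$} if it dominates $W_1$ and can be ordered as $v_1,v_2,v_3$ with
\[
s(v_i)+\eta\le p_i\le d(v_i)-\eta\qquad(i=1,2,3).
\]

\begin{lemma}\label{lem:triple}
Let $0.44>p_1\ge p_2\ge p_3$ and $p_1+p_2+p_3=1$. There is $\eta>0$ such that Waiter, playing on the edges between eight vertices and a large set $W_1$, can force a triple that fits $p$ with slack $\eta$.
\end{lemma}

\begin{proof}
First a pair splits $W_1$, with winner $z$ and loser $u$. Put $Y=N(z)$, $Z=N(u)$ and $\alpha=|Z|\le1/2$. There are two basic continuations.
\begin{enumerate}
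\item[(A)] A new vertex $v$ halves $Y$ and $Z$. In the triple $z,u,v$, the pairs $(s,d)$ are $(\frac{1-\alpha}2,1-\alpha)$, $(\frac\alpha2,\alpha)$ and $(0,\frac12)$.
\item[(B)] A new pair splits $Z$. The winner is $x$, and the loser $y$ gets $\tau\le\alpha/2$. Then $x,y$ halve $Y$ independently. In the triple $z,x,y$, the pairs $(s,d)$ are $(\frac{1-\alpha}4,1-\alpha)$, $(\alpha-\tau,\frac{1+\alpha}2-\tau)$ and $(\tau,\frac{1-\alpha}2+\tau)$.
\end{enumerate}

\textbf{Case 1:} $p=(\frac13,\frac13,\frac13)$. If $\alpha\ge0.35$, then (A) gives slack $1/120$. Otherwise Waiter starts (B). If $\alpha-\tau\le0.3$, she completes it. All $s$ are then at most $0.3$ and all $d$ at least $0.35$, so the slack is at least $1/60$.

In the remaining case $|Z|>0.3$ and $\tau<|Z|/6$. She now carries out (B) with $Z,x,y$ in the roles of $W_1,z,u$. This gives a triple with slack $1/60$ relative to $Z$, and all its edges to $Y$ are free.

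She gives each vertex of $Y$ exactly one neighbour in this triple, using the shrink operations of \cite{Fixed}. If two members of the triple are tied for the fewest neighbours in $Y$, she offers their edges to an untreated vertex. Otherwise she offers two edges from the member with the fewest neighbours to two untreated vertices. She then offers the edges from the rejected vertex to the other two members. A single last vertex is offered to any two members. Each member gets a third of $Y$, so the slack on $W_1$ is at least $1/200$.

\smallskip
\textbf{Case 2:} $p\ne(\frac13,\frac13,\frac13)$. Then $p_1>1/3>p_3>0.12$ and $p_2>0.28$. The values listed above give positive slack in the following ranges:
\begin{itemize}
\item for $\alpha<\min\{p_1,2p_3,1-2p_3\}$, by (B) in the order $x,z,y$;
\item for $p_3<\alpha<2p_3$, by (A) in the order $z,v,u$;
\item for $\alpha>p_2$, by (A) in the order $z,u,v$.
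\end{itemize}
The first two ranges cover $\alpha<2p_3$. If $p_3>1/5$, then $p_2<2p_3$, and all of $[0,1/2]$ is covered. If $p_3\le1/5$, then $p_2>0.56-p_3\ge0.36$. In that case Claim~\ref{clm:gap} below gives positive slack for
\[
\max\{0.24,\,1.12-2p_2\}<\alpha<0.44.
\]
This interval contains $[2p_3,p_2]$. So in either case $[0,1/2]$ is covered by relatively open ranges, and on each of them the slack has a positive continuous lower bound. By compactness, one $\eta>0$ works for all $\alpha$.
\end{proof}

\begin{claim}\label{clm:gap}
If $0.24<\alpha<0.44$, then Waiter can use at most six further vertices to force a triple that dominates $W_1$, in which two vertices have $d\ge0.44$ and $s\le\max\{0.36,\,0.56-\alpha/2\}$, and the third has $d\ge0.24$ and $s\le0.12$.
\end{claim}

\begin{proof}
Call such a triple \emph{good}. Put $a=\alpha/2-0.12\in(0,0.1)$, so that $|Y|=0.76-2a$. The \emph{gain} of $v$ on $X$ is $|N(v)\cap X|-|X|/2$. The gain of a split is the gain of its winner. A pair \emph{misses} the vertices adjacent to neither of its members. Waiter can finish from each of the following two positions.

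\smallskip
(W1) \emph{A new pair has split $Y$ with gain at most $0.06$.}

The pair halves $Z$ independently. Both its members have $d\ge0.44$ and $s\le|Y|/2+0.06=0.56-\alpha/2$. As $s(u)=\alpha/4$, they form a good triple with $u$.

\smallskip
(W2) \emph{For some $E\subset Y$ and some $h$ with $a+|E|/2\le h+0.06$, two vertices $x,v$ have all edges to $Z\cup E$ free, have gain at least $h$ on $Y\sm E$, and miss at most $0.12$ of $Y\sm E$.}

The pair splits $Z$. Say that $v$ is the loser and gets $\tau$. If $\tau>0.12$, the pair also splits $E$. Both total gains are at least $h-a-|E|/2\ge-0.06$. In the triple $x,v,z$ we have $s(x),s(v)\le\alpha-\tau<0.32$ and $s(z)\le0.12$, so it is good.

If $\tau\le0.12$, the pair halves $E$ independently. Since $h\ge a-0.06$, we get $d(x)\ge0.44$ and $d(v)\ge|Y|/2+h\ge0.32$. If $\alpha\le0.36$, then $z,x,v$ is good, because $s(z)\le0.12+|E|/4<0.36$, $s(x)\le\alpha$ and $s(v)=\tau$. If $\alpha>0.36$, then $h>0$. Now $z,x,u$ is good, because $s(z)\le|Y|/2<0.32$, $s(x)=0$ and $s(u)=\tau$.

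\smallskip
Waiter begins by letting a new pair split $Y$. By (W1) we may assume that its winner $x$ has gain above $0.06$. Choose $L\subset Y$ of size $|Y|/2-0.06=0.32-a$ with $Y\sm N(x)\subset L$.

\emph{Suppose that $a\le0.04$.} A new pair splits a set $L'\subset L$ of size $0.28-2a$. If the gain is at most $0.06-a$, the pair halves $Y\sm L'$ independently. This set has size $0.48$, so (W2) holds for this pair with $E=\varnothing$ and $h=a-0.06$.

Otherwise the winner $v$ halves $L\sm L'$ and $Y\sm L$. Then $x,v$ miss at most $|L|/2-(0.06-a)=0.1+a/2\le0.12$ of $Y$. So (W2) holds with $E=\varnothing$ and $h=0$.

\emph{Suppose that $a>0.04$.} Put $Y_1=Y\sm L$. Assume first that at some point a new pair has split $Y_1$ with gain below $0.04$. This pair then splits $L$ as well. By (W1) we may assume that its winner $v$ on $Y$ has gain above $0.06$ on $Y$, and hence above $0.02$ on $L$. So $x,v$ miss at most $|L|/2-0.02<0.12$ of $Y$, and (W2) holds with $E=\varnothing$ and $h=0.06$.

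We may therefore assume that every split of $Y_1$ has gain at least $0.04$. A new pair splits $Y_1$, with winner $x'$. Put $B=Y_1\sm N(x')$. Another new pair splits $Y_1\sm B$. If the gain is at least $0.04$, its winner $v$ halves $B$. Otherwise the pair also splits $B$, and we let $v$ be its winner on $Y_1$. Either way, $v$ has gain at least $0.04$ on $Y_1$ and non-negative gain on $B$. So $x',v$ miss at most $|B|/2\le|Y_1|/4-0.02$ of $Y_1$.

Choose $E\subset L$ of size $0.2-2a$, and let $x',v$ halve $L\sm E$ independently. They now miss at most $|Y\sm E|/4-0.02=0.12$ of $Y\sm E$. So (W2) holds for $x',v$ with $h=0.04$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:WC}]
We may assume $\eps\le0.1$. Put $r=3$ and $c=0.44-\eps$. A triple that fits $p$ with positive slack also fits all nearby vectors. By Lemma~\ref{lem:triple} and the compactness of $P(3,c)$, there are $\eta>0$ and $J$ strategies such that, for every $p\in P(3,c)$, one of them forces a triple fitting $p$ with slack $\eta$. Let $K$ be given by Theorem~\ref{thm:univ} for $\delta=\eta/2$ and $\beta=\delta/100$.

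\smallskip
\textbf{Strategy description.}

\textbf{Stage I:} Using Lemma~\ref{lem:clique}, Waiter forces a clique $A$ consisting of $J$ groups of eight vertices and $K$ \emph{ordinary} vertices. She partitions $W=V(K_n)\sm A$ into $W_0$ and $W_1$, with $|W_0|=\lfloor\delta n\rfloor$.

\textbf{Stage II:} She plays the $j$th strategy between the $j$th group and $W_1$, for each $j$. Let $D_j$ be the resulting triple.

\textbf{Stage III:} She partitions $W_0$ into $3^J$ almost equal cells, one for each choice of a pair from every $D_j$. Each chosen pair splits its cell. Then the other non-ordinary vertices of $A$, one after another, halve every class of the partition of this cell by current neighbourhoods in $A$.

\textbf{Stage IV:} The ordinary vertices, one after another, halve every class of the partition of $W$ by current neighbourhoods in $A$.

\textbf{Stage V:} She plays inside $W$ according to Lemma~\ref{lem:share}. The family consists of the sets of free edges in $E(X,U)$ for all test pairs $(X,U)$, and in $E(y,(N(v)\cap W)\sm\{y\})$ for all $y\in W$ and $v\in A$.

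\smallskip
\textbf{Strategy discussion.}
The stages use disjoint sets of edges. After Stage IV, each vertex of $A$ has at least $|W_0|/6-O(1)$ neighbours in $W$. Two vertices of $A$ that do not lie in the same triple $D_j$ both avoid the chosen pairs in at least a ninth of the cells. So they have at least $|W_0|/36-O(1)$ common neighbours.

Only $O(1)$ edges inside $W$ are claimed before Stage V. Hence the sum in Lemma~\ref{lem:share} is at most
\[
O(1)\sum_{k\ge\log^2n}^{n}(en/k)^{2k-25k}+O(n)e^{-\Omega(n)}=o(1).
\]
So Client's graph is dense on $W$, and every $y\in W$ has at least $\delta n/100$ common neighbours with every $v\in A$. This gives (1) and (2) of Theorem~\ref{thm:univ}.

Given $F$, $D$ and $p$, map $D$ in the right order onto a triple $D_j$ that fits $p$ with slack $\eta$. Map the rest of $F$ to ordinary vertices. This is an embedding, since $A$ is a clique. The triple dominates $W$ and $A\sm D_j$, so (3a) holds. The bounds on common neighbours give (3c).

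Let $I$ be a non-empty proper subset of $D$. By the definition of fitting, at most a $(1-p(I)-\eta)$-fraction of $W_1$ has no neighbour in the image of $I$. Hence
\[
\mu(I)\le(1-p(I)-\eta)n+|W_0|\le(1-\delta)(1-p(I))n.
\]
By Stage IV, each further vertex of $F$ halves this number up to $O(1)$, and the same holds when starting from $I=\varnothing$. This gives (3b), and Theorem~\ref{thm:univ} applies.
\end{proof}

\section{Concluding remarks}\label{sec:concluding}\label{sec:end}

Let $\Delta_{\rm MB}(n)$ and $\Delta_{\rm WC}(n)$ be the largest $\Delta$ for which Maker and Waiter, respectively, can achieve a $\Delta$-universal graph. Breaker can use Lemma~\ref{lem:guard}(ii) with $A=\varnothing$ to keep all of Maker's degrees at most $n/2+n^{0.6}$. Together with our theorems and the upper bound from \cite{Fixed}, this gives
\[
\tfrac5{17}-o(1)\le\frac{\Delta_{\rm MB}(n)}n\le\tfrac12+o(1),\qquad
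0.44-o(1)\le\frac{\Delta_{\rm WC}(n)}n\le0.499+o(1).
\]
We have not been able to close these gaps, and we do not claim that either lower bound is sharp.

\begin{problem}
Do $\Delta_{\rm MB}(n)/n$ and $\Delta_{\rm WC}(n)/n$ converge, and if so, to what limits?
\end{problem}

Theorem~\ref{thm:univ} with $r=3$ allows any $c\le4/9$. So an improvement of Lemma~\ref{lem:triple} up to that value would carry over directly to Theorem~\ref{thm:WC}. Our arguments rely on dominating sets of bounded size, and they do not address the conjecture of \cite{Univ} on Client-Waiter games.

\end{document}
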